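\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ix}{\mathsf{i}}
\newcommand{\jx}{\mathsf{j}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\OGr}{\mathsf{OGr}}
\newcommand{\perf}{\mathsf{perf}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\RHom}{\mathsf{RHom}}
\DeclareMathOperator{\supp}{\mathsf{supp}}
\DeclareMathOperator{\rank}{\mathsf{rank}}
\DeclareMathOperator{\df}{\mathsf{def}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
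\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Lefschetz Decompositions and Fano Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a polarized smooth projective variety whose derived category has a rectangular Lefschetz decomposition of length $\ix\ge2$ is generically fibered in Fano varieties with canonical bundle $\CO(-\ix)$, and that the decomposition restricts to the fibers. We bound the dimension of the support of the Homologically Projectively Dual category without assuming that it is geometric. We deduce a converse to Orlov's projective bundle theorem: for an embedded variety of dimension $n$ other than the spinor tenfold, every rectangular Lefschetz decomposition of length at least $(2n+4)/3$ is the standard decomposition of a projective bundle.
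\end{abstract}

\maketitle

\section{Introduction}

Homological Projective Duality, introduced by Kuznetsov in \cite{K2}, is one of the main tools for computing derived categories of algebraic varieties. Its input is a smooth projective variety $X$, a line bundle $\CO_X(1)$, and a {\sf Lefschetz decomposition}, that is, a semiorthogonal decomposition
\begin{equation}\label{ld}
\D^b(X)=\langle\CA_0,\CA_1(1),\dots,\CA_{\ix-1}(\ix-1)\rangle,
\qquad 0\ne\CA_{\ix-1}\subset\dots\subset\CA_1\subset\CA_0 .
\end{equation}
The number $\ix$ is its {\sf length}. The decomposition is {\sf rectangular} if all the $\CA_k$ coincide. In the rectangular case the theory yields equivalences between the whole derived categories of linear sections. Rectangular decompositions also underlie the construction of Calabi--Yau categories in \cite{K5}.

The familiar examples are Orlov's decomposition of a projective bundle \cite{Or}, decompositions of certain Fano varieties with $\omega_X\cong\CO_X(-\ix)$ (see \cite{K1,K3}), and families of these. Mirror symmetry accounts for them: on such a Fano variety the critical values of the superpotential have a cyclic symmetry of order $\ix$, see \cite{KS}. The definition, however, does not mention the canonical class, and in \cite{K5} the isomorphism $\omega_X\cong\CO_X(-\ix)$ is a separate hypothesis. So we ask:
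$$
\parbox{0.75\textwidth}{\em Which varieties admit a rectangular Lefschetz decomposition, and what is the geometric meaning of its length?}\leqno{(*)}
$$
A first answer is \cite[Proposition~7.6]{K2}. It says that $\ix\le\dim X+1$, and that in the rectangular case equality forces $X$ to be a projective space.

Our main result applies to every length. It shows that the situation of the familiar examples is the only possible one. We work over the complex numbers. A {\sf generic fibration} of $X$ is a smooth projective morphism $\pi:X^\circ\to B$ with connected fibers from a dense open subset of $X$ onto a smooth variety. Its fibers are thus smooth closed subvarieties of $X$ with trivial normal bundle.

\begin{theorem}\label{thA}
Let $X$ be a smooth connected projective variety and $\CO_X(1)$ any line bundle. Assume that
$$
\D^b(X)=\langle\CA,\CA(1),\dots,\CA(\ix-1)\rangle,\qquad \ix\ge2,
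$$
is a rectangular Lefschetz decomposition. Then $X$ has a generic fibration, every fiber $F$ of which has the following properties:

\noindent$(i)$ $\dim F>0$ and $\omega_F(\ix)$ is numerically trivial;

\noindent$(ii)$ $\D^b(F)=\langle\CA_F,\CA_F(1),\dots,\CA_F(\ix-1)\rangle$ is a rectangular Lefschetz decomposition, where $\CA_F$ is the thick subcategory generated by the restrictions of objects of $\CA$.

\noindent If $\CO_X(1)$ is ample, then $F$ is a Fano variety with $\omega_F\cong\CO_F(-\ix)$. In particular $X$ is uniruled, and if $X$ has Picard number one, then $F=X$.
\end{theorem}

The second result relates the length to classical projective duality. Let $V^*\subset\Gamma(X,\CO_X(1))$ be a subspace of dimension $N>\ix$ generating $\CO_X(1)$. A decomposition \eqref{ld} has a Homologically Projectively Dual category, which lives over $\PP(V^*)$. Let $\Sigma\subset\PP(V^*)$ be its support, and let $X^\vee\subset\PP(V^*)$ be the set of hyperplanes $H$ with singular section $X_H$. If the decomposition is rectangular and the dual category is the derived category of a variety $Y$, then $\dim Y=\dim X+N-2\ix$ by \cite[Proposition~7.4]{K2}. Such a variety $Y$ rarely exists. We show that the resulting bound on the support holds regardless.

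\begin{theorem}\label{thB}
Let $X$ be a smooth connected projective variety with a Lefschetz decomposition~\eqref{ld} such that $\CA_0=\dots=\CA_{r-1}$, and let $V^*$ be as above. Then
$$
X^\vee\subset\Sigma
\qquad\text{and}\qquad
\dim\Sigma\le\dim X+N-2r .
$$
If $2r>\dim X+1$, then $\D^b(X_H)=\langle\CA_1(1),\dots,\CA_{\ix-1}(\ix-1)\rangle$ for general $H$.
\end{theorem}

Thus a rectangular decomposition of length greater than $\frac12\dim X+1$ exists only when the classical dual variety has codimension at least two. Combining the two theorems with results of Ein and of Ionescu and Russo on such varieties, we get a complete answer to $(*)$ for long decompositions.

\begin{theorem}\label{thC}
Let $X\subset\PP(V)$ be a smooth connected projective variety of dimension $n\ge1$ with a rectangular Lefschetz decomposition $\D^b(X)=\langle\CA,\dots,\CA(\ix-1)\rangle$ of length $\ix\ge(2n+4)/3$. Then one of the following holds:

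\noindent$(i)$ $X$ is a $\PP^{\ix-1}$-bundle $p:X\to S$ with linear fibers over a smooth projective variety, and $\CA=p^*\D^b(S)\otimes\CO_X(k)$ for some $k\in\ZZ$;

\noindent$(ii)$ $X$ is the spinor tenfold $\OGr_+(5,10)\subset\PP^{15}$, and $\ix=8$.
\end{theorem}

It follows that for very ample $\CO_X(1)$ and fixed $d\ge0$, the fibers in theorem~\ref{thA} with $\dim F-\ix=d$ form finitely many deformation families (corollary~\ref{bounded}). The remaining value $d=-1$ corresponds to projective spaces.

Finally, when a dual variety does exist, the two varieties are fibered over the same base.

\begin{theorem}\label{thD}
Let $Y\to\PP(V^*)$ be Homologically Projectively Dual to a smooth connected projective variety $X\to\PP(V)$ with respect to a rectangular Lefschetz decomposition of length $\ix$, and put $\jx=N-\ix$. Then $X$ and $Y$ have generic fibrations over the same base, whose fibers $F\subset X$ and $F'\subset Y$ satisfy
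$$
\omega_F(\ix)\equiv0,\qquad \omega_{F'}(\jx)\equiv0,\qquad \dim F-\ix=\dim F'-\jx ,
$$
where $\equiv$ denotes numerical equivalence.
\end{theorem}

These results do not settle $(*)$ completely. Below the range of theorem~\ref{thC} they give only necessary conditions. We do not prove the existence of decompositions on Fano varieties, which is the subject of the conjectures in \cite{KS}. The rectangularity assumption in theorem~\ref{thA} cannot be dropped, see section~\ref{blowup}.

The proofs use several earlier ideas. The comparison of degrees on the support of a kernel is due to Kawamata \cite{Ka}, who applied it to canonical bundles and equivalences. Invariance of semiorthogonal decompositions under line bundles was studied by Kawatani and Okawa \cite{KO}. The fibration is an instance of Campana's quotient \cite{C}. The proof of theorem~\ref{thB} combines Olander's countable version of Rouquier dimension \cite{Ol} with the method of Koszul objects of \cite{BIKO}.

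The paper is organized as follows. Section~2 collects the results that we quote. In section~3 we attach a generic fibration to an arbitrary semiorthogonal decomposition. Theorems~\ref{thA}, \ref{thB}, \ref{thC} and \ref{thD} are proved in sections 4, 5, 6 and 7 respectively. Section~8 contains examples.

\section{Preliminaries}

\subsection{Notation}
We write $\D^b(X)$ for the bounded derived category of coherent sheaves and $\D^\perf(X)$ for the category of perfect complexes. All functors are derived, and $\Hom^\bullet(F,G)=\bigoplus_t\Hom(F,G[t])$. A full triangulated subcategory is {\sf thick} if it is closed under direct summands. The support of a perfect complex commutes with pullback. A {\sf curve in} a closed set $Z$ is a morphism, possibly constant, from a smooth connected projective curve to $Z$.

\subsection{Projection functors}
Let $X$ be smooth and projective. The components of any semiorthogonal decomposition of $\D^b(X)$ are thick and admissible. If $\D^b(X)=\langle\CT_1,\CT_2\rangle$, then Serre duality gives
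\begin{equation}\label{serre}
\D^b(X)=\langle\CT_2\otimes\omega_X,\CT_1\rangle ,
\end{equation}
see \cite[section~2]{K2}. A thick subcategory containing all powers of an ample line bundle is the whole of $\D^b(X)$, and finitely many powers suffice.

For $\CT\subset\D^b(X)$ let $\D^b(X)\boxtimes\CT$ be the thick subcategory of $\D^b(X\times X)$ generated by the objects $G\boxtimes E$ with $G\in\D^b(X)$ and $E\in\CT$.

\begin{theorem}[{\cite[Theorems 5.8 and 7.1]{K4}}]\label{kernels}
Let $\D^b(X)=\langle\CT_1,\dots,\CT_m\rangle$ be a semiorthogonal decomposition. Then so is
$$
\D^b(X\times X)=\langle\D^b(X)\boxtimes\CT_1,\dots,\D^b(X)\boxtimes\CT_m\rangle .
$$
If $P_k$ is the $k$-th component of $\CO_\Delta$, then $\Phi_k(G)=p_{2*}(p_1^*G\otimes P_k)$ is the $k$-th component of $G$ for every $G\in\D^b(X)$.
\end{theorem}

\subsection{The dual category}\label{dualcat}
Let $X$ be smooth, connected and projective with a Lefschetz decomposition~\eqref{ld}, and let $V^*\subset\Gamma(X,\CO_X(1))$ be a generating subspace of dimension $N>\ix$. Denote by $\CX\subset X\times\PP(V^*)$ the universal hyperplane section, which is smooth, and by $q:\CX\to\PP(V^*)$ the projection. The {\sf Homologically Projectively Dual category} $\CC$ is defined by the semiorthogonal decomposition
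$$
\D^b(\CX)=\langle\CC,\CA_1(1)\boxtimes\D^b(\PP(V^*)),\dots,\CA_{\ix-1}(\ix-1)\boxtimes\D^b(\PP(V^*))\rangle
$$
of \cite[section~5]{K2}. It is stable under tensoring with pullbacks from $\PP(V^*)$. Its {\sf support} is
$$
\Sigma=\bigcup_{G\in\CC}q(\supp G).
$$
The projection $G_0\in\CC$ of a generator of $\D^b(\CX)$ generates $\CC$ as a thick subcategory. Hence $\Sigma=q(\supp G_0)$ is closed.

For a subspace $L\subset V^*$ let $X_L\subset X$ be its zero locus, and put $\CX_L=q^{-1}(\PP(L))$. Let $\CC_L\subset\D^\perf(\CX_L)$ be the thick subcategory generated by the restrictions of objects of $\CC$. We need one case of the main theorem of Homological Projective Duality. It is proved in \cite[Theorem~6.3]{K2} when $\CC$ is geometric and in \cite[Theorem~8.7]{P} in general; see also \cite{JLX}.

\begin{theorem}\label{hpd}
Assume that $\CA_0=\dots=\CA_{r-1}$, that $\dim L=r$, and that $X_L$ is empty or smooth of dimension $\dim X-r$. Then $\CC_L$ is equivalent to a semiorthogonal component of $\D^b(X_L)$.
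\end{theorem}

Here the first assumption means that the dual Lefschetz decomposition has length at most $N-r$, so that none of its components occurs in $\CC_L$.

\subsection{Quotients}
For a closed subset $Z\subset X\times X$ and $x\in X$ put $Z_x=\{x'\mid(x,x')\in Z\}$. We call $Z$ a {\sf connected relation} if each $Z_x$ is connected and contains $x$. The classes of the equivalence relation generated by $Z$ will be called {\sf $Z$-classes}.

\begin{theorem}[{\cite{C}, \cite[Theorem~IV.4.16]{Ko}}]\label{campana}
Let $Z$ be a connected relation on a smooth connected projective variety $X$. Then there are a dense open subset $X^\circ\subset X$ and a proper morphism $\pi:X^\circ\to B$ whose fibers are $Z$-classes.
\end{theorem}

The $Z$-classes are connected, so after shrinking $B$ the morphism $\pi$ is a generic fibration. We call it the {\sf fibration of $Z$}.

\subsection{Generation and ghosts}
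For a set $\CS$ of objects of a triangulated category, let $\langle\CS\rangle_1$ consist of the direct summands of finite sums of shifts of objects of $\CS$. Let $\langle\CS\rangle_{s+1}$ consist of the direct summands of cones of morphisms between objects of $\langle\CS\rangle_s$ and of $\langle\CS\rangle_1$. A morphism $u$ is an {\sf $\CS$-ghost} if $\Hom^\bullet(T,u)=0$ for all $T\in\CS$.

\begin{lemma}[\cite{R}]\label{ghost}
A composition of $s$ $\CS$-ghosts with source in $\langle\CS\rangle_s$ is zero.
\end{lemma}

\begin{theorem}[\cite{Ol}]\label{olander}
If $Z$ is a smooth projective variety of dimension $d$, then $\D^b(Z)=\langle\CS\rangle_{d+1}$ for a countable set $\CS$.
\end{theorem}

\subsection{Scrolls and dual defect}
A smooth variety $X\subset\PP(V)$ is a {\sf scroll} if it is a projective bundle over a smooth variety and its fibers are linear subspaces. The {\sf dual defect} of a nonlinear variety $X$ is $\df X=\dim V-2-\dim X^\vee$.

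\begin{theorem}[{\cite[Theorem~1.7]{E}}]\label{ein}
If a smooth connected projective variety $X\subset\PP(V)$ contains a linear subspace $\PP^k$ with trivial normal bundle and $2k>\dim X$, then $X$ is a scroll with fibers $\PP^k$.
\end{theorem}

\begin{theorem}[\cite{IR}]\label{ir}
Let $X\subset\PP(V)$ be smooth, connected, projective and nondegenerate, with $\df X>0$. If $X$ is not a scroll, then $\df X\le(\dim X+2)/3$, and equality holds only for $\OGr_+(5,10)\subset\PP^{15}$.
\end{theorem}

\section{The fibration of a semiorthogonal decomposition}

In this section $X$ is a smooth connected projective variety.

\begin{lemma}[cf.\ \cite{Ka}]\label{degree}
Let $P$ be a perfect complex on a projective variety and $M$ a line bundle with $P\otimes M\cong P$. Then $M$ has degree zero on every curve in $\supp P$.
\end{lemma}
\begin{proof}
Let $\nu:C\to\supp P$ be a curve. The complex $\nu^*P$ has full support, so one of its cohomology sheaves has positive rank. This sheaf is isomorphic to its twist by $\nu^*M$. Comparing degrees gives $\deg\nu^*M=0$.
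\end{proof}

\begin{definition}
A line bundle $M$ on $X$ is {\sf balanced} on a closed subset $Z\subset X\times X$ if $\deg a^*M=\deg b^*M$ for every curve $(a,b):C\to Z$.
\end{definition}

\begin{lemma}\label{balanced}
A line bundle $M$ balanced on a connected relation $Z$ is numerically trivial on every fiber $F$ of the fibration of $Z$.
\end{lemma}
\begin{proof}
Fix $x_0\in F$ and let $Z^t$ be the transpose of $Z$. Let $W_m\subset X^{m+1}$ be the closed set of chains $(x_0,x_1,\dots,x_m)$ starting at $x_0$ with $(x_{k-1},x_k)\in Z\cup Z^t$ for all $k$. The images of the $W_m$ under the last projection are closed subsets with union $F$. Since $F$ is irreducible and the base field is uncountable, one of them is $F$.

Consequently, for an irreducible curve $\Gamma\subset F$ there is a curve $(a_0,\dots,a_m):C\to W_m$ with $a_m(C)=\Gamma$. Each pair $(a_{k-1},a_k)$ maps $C$ into $Z$ or into $Z^t$, so all the degrees $\deg a_k^*M$ are equal. The map $a_0$ is constant. Hence $\deg a_m^*M=0$, and $M$ has degree zero on $\Gamma$.
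\end{proof}

\begin{theorem}\label{fibration}
For every semiorthogonal decomposition $\D^b(X)=\langle\CT_1,\dots,\CT_m\rangle$ there is a generic fibration $\pi:X^\circ\to B$, each fiber $F$ of which has the following properties.

\noindent$(i)$ Every line bundle $M$ with $\CT_k\otimes M=\CT_k$ for all $k$ is numerically trivial on $F$.

\noindent$(ii)$ The thick subcategories $\CT_{k,F}$ generated by the restrictions of objects of $\CT_k$ form a semiorthogonal decomposition of $\D^b(F)$.
\end{theorem}
\begin{proof}
Take $P_k$ and $\Phi_k$ from theorem~\ref{kernels} and put $Z=\bigcup_k\supp P_k$. Then
$$
Z_x=\bigcup_k\supp\Phi_k(\CO_x).
$$

First we check that $Z$ is a connected relation. The sheaf $\CO_x$ has a filtration with factors $\Phi_k(\CO_x)\in\CT_k$. All its terms are supported on $Z_x$, and in particular $x\in Z_x$. Suppose that $Z_x$ is a disjoint union of closed sets $Z'\ni x$ and $Z''$. A complex supported on $Z_x$ splits functorially into parts supported on $Z'$ and on $Z''$. The parts supported on $Z''$ form a filtration of the zero object, whose factors lie in the $\CT_k$ because these are thick. The components of an object are unique, so these factors vanish. Thus $Z''=\emptyset$.

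Let $\pi:X^\circ\to B$ be the fibration of $Z$.

$(i)$ The twist by $M^{-1}\boxtimes M$ preserves each subcategory $\D^b(X)\boxtimes\CT_k$ and fixes $\CO_\Delta$. Therefore it fixes each $P_k$. By lemma~\ref{degree} the bundle $M$ is balanced on $Z$, and lemma~\ref{balanced} applies.

$(ii)$ Let $F=\pi^{-1}(b)$. We claim that
\begin{equation}\label{stable}
E\otimes\CO_F\in\CT_l\qquad\text{for all }E\in\CT_l .
\end{equation}
Choose an affine neighborhood $U\subset B$ of $b$ in which $b$ is cut out by a regular sequence of functions, and put $X_U=\pi^{-1}(U)$. Since $X_U$ is a union of $Z$-classes,
$$
Z\cap(X\times X_U)\subset X_U\times X_U .
$$
Hence $\Phi_k(G)|_{X_U}\cong\Phi_k^U(G|_{X_U})$ for all $G\in\D^b(X)$, where $\Phi_k^U$ is the exact functor with kernel $P_k|_{X_U\times X_U}$.

Take $k\ne l$. Then $\Phi_k^U$ annihilates $E|_{X_U}$. The Koszul resolution shows that $(E\otimes\CO_F)|_{X_U}$ is obtained from $E|_{X_U}$ by finitely many cones, so $\Phi_k^U$ annihilates it too. Thus $\Phi_k(E\otimes\CO_F)$ vanishes on $X_U$. On the other hand it is supported on $F$, because $F$ is a $Z$-class. So it is zero, which proves \eqref{stable}.

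For $E'\in\CT_k$ and $E\in\CT_l$ with $k>l$ we now have
$$
\Hom^\bullet_F(E'|_F,E|_F)\cong\Hom^\bullet_X(E',E\otimes\CO_F)=0 .
$$
So the categories $\CT_{k,F}$ are semiorthogonal. The triangulated subcategory they generate is thick: an idempotent of one of its objects induces idempotents of the components, and each $\CT_{k,F}$ is thick. It contains the restrictions of all line bundles on $X$, hence it is $\D^b(F)$.
\end{proof}

\section{Rectangular Lefschetz decompositions}

A rectangular decomposition is automatically preserved by an adjoint line bundle.

\begin{lemma}\label{adjoint}
If $X$ is smooth and projective and $\D^b(X)=\langle\CA,\CA(1),\dots,\CA(\ix-1)\rangle$, then $\CA\otimes\omega_X(\ix)=\CA$.
\end{lemma}
\begin{proof}
Twisting by $\CO_X(1)$ gives the decomposition $\langle\CA(1),\dots,\CA(\ix)\rangle$. Applying \eqref{serre} to its last component, we obtain
$$
\D^b(X)=\langle\CA\otimes\omega_X(\ix),\CA(1),\dots,\CA(\ix-1)\rangle .
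$$
So both $\CA\otimes\omega_X(\ix)$ and $\CA$ equal $\langle\CA(1),\dots,\CA(\ix-1)\rangle^\perp$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thA}]
Apply theorem~\ref{fibration} to the given decomposition. Its second part gives $(ii)$. By lemma~\ref{adjoint} the bundle $\omega_X(\ix)$ preserves all the components, so it is numerically trivial on $F$. Its restriction to $F$ is $\omega_F(\ix)$, since the normal bundle of $F$ is trivial. If $F$ were a point, then $\CA_F=\CA_F(1)$ would be orthogonal to itself and hence zero, contradicting $(ii)$. This proves $(i)$.

If $\CO_X(1)$ is ample, then so is $\omega_F^{-1}$. A numerically trivial line bundle on a Fano variety is trivial, so $\omega_F\cong\CO_F(-\ix)$. Fano varieties of positive dimension are uniruled, hence $X$ is uniruled. Finally, suppose that $\dim B>0$. The closure of the preimage of a prime divisor on $B$ is an effective divisor disjoint from a general fiber. It is neither ample nor numerically trivial, so $X$ has Picard number at least two.
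\end{proof}

\section{Dimension of the dual}

We first show that a category obtained from a variety of dimension $d$ cannot spread over a base of larger dimension.

\begin{proposition}\label{spread}
Let $q:W\to\PP^e$ be a projective morphism. Let $\CT\subset\D^\perf(W)$ be a thick subcategory stable under twists by $q^*\CO(\pm1)$. Assume that there is an essentially surjective exact functor $\D^b(Z)\to\CT$, where $Z$ is smooth and projective of dimension $d$. Then $\dim q(\supp G)\le d$ for all $G\in\CT$.
\end{proposition}
\begin{proof}
By theorem~\ref{olander} we have $\CT=\langle\CS\rangle_{d+1}$ for a countable set $\CS$. Suppose that $\dim q(\supp G)\ge d+1$, and add $G$ to $\CS$. Choose a standard affine chart $U\subset\PP^e$ with coordinate ring $R$ such that $U\cap q(\supp G)$ has dimension at least $d+1$. We restrict all objects to $q^{-1}(U)$ and compute morphisms there. For $T\in\CS$ put
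$$
M_T=\Hom^\bullet(T,G).
$$
These are finitely generated $R$-modules. The support of $M_G$ is $U\cap q(\supp G)$, as one sees by localizing the identity of $G$.

Choose affine linear functions $t_1,\dots,t_{d+1}\in R$ successively, so that $t_k$ is a nonzerodivisor on $M_T/(t_1,\dots,t_{k-1})M_T$ for all $T\in\CS$, and the support of $M_G/(t_1,\dots,t_k)M_G$ has dimension at least $d+1-k$. The first condition asks us to avoid countably many prime ideals, each of which meets the space of affine linear functions in a proper subspace. The second holds for general $t_k$. So a very general $t_k$ satisfies both.

Put $G_0=G$ and define $G_k$ by the exact triangles
$$
G_{k-1}\xrightarrow{\ t_k\ }G_{k-1}\longrightarrow G_k\xrightarrow{\ \partial_k\ }G_{k-1}[1].
$$
Each $t_k$ extends to a section of $\CO_{\PP^e}(1)$. Hence $G_k$ is the restriction of an object of $\CT$, and $G_k\in\langle\CS\rangle_{d+1}$.

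Apply $\Hom^\bullet(T,-)$ to these triangles. By induction on $k$, multiplication by $t_k$ is injective on $\Hom^\bullet(T,G_{k-1})$, and
$$
\Hom^\bullet(T,G_k)\cong M_T/(t_1,\dots,t_k)M_T .
$$
In particular each $\partial_k$ is an $\CS$-ghost. By lemma~\ref{ghost} their composition $\partial:G_{d+1}\to G[d+1]$ is zero.

Now apply $\Hom^\bullet(-,G)$. The same induction shows that, up to a shift of grading, $\Hom^\bullet(G_k,G)\cong M_G/(t_1,\dots,t_k)M_G$, and that $\partial_k$ induces the natural surjection. So $\partial$ induces a surjection from $M_G$ onto the nonzero module $M_G/(t_1,\dots,t_{d+1})M_G$. This is a contradiction.
\end{proof}

We return to the notation of section~\ref{dualcat}.

\begin{lemma}\label{outside}
If $H\notin\Sigma$, then $\D^b(X_H)=\langle\CA_1(1),\dots,\CA_{\ix-1}(\ix-1)\rangle$ and $X_H$ is smooth.
\end{lemma}
\begin{proof}
The resolution $\CO_X(-1)\to\CO_X$ of $\CO_{X_H}$ shows that the restriction functors $\CA_k(k)\to\D^b(X_H)$ for $k\ge1$ are fully faithful with semiorthogonal images. They have right adjoints, given by pushforward to $X$ followed by the right adjoint to the inclusion of $\CA_k(k)$. So it suffices for the first claim to show that an object $G$ right orthogonal to these images is zero.

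The restriction of an object $E\boxtimes E'$ from $X\times\PP(V^*)$ to $X_H=q^{-1}(H)$ is a sum of shifts of $E|_{X_H}$. By adjunction, the pushforward of $G$ to $\CX$ therefore lies in $\CC$. It is supported over $H\notin\Sigma$, so $G=0$.

It follows that every object of $\D^b(X_H)$ is perfect. Hence $X_H$ is smooth.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thB}]
Put $n=\dim X$ and use the convention $\dim\emptyset=-1$. By the Koszul resolution, restriction to an intersection of $r-1$ general hyperplane sections is fully faithful on $\CA_0$. So this intersection is nonempty, and $n-r\ge-1$.

Take a general subspace $L\subset V^*$ of dimension $r$. By Bertini's theorem $X_L$ is empty or smooth of dimension $n-r$. Theorem~\ref{hpd} gives an essentially surjective exact functor $\D^b(X_L)\to\CC_L$. The restriction of the generator of $\CC$ to $\CX_L$ lies in $\CC_L$, and its support projects onto $\Sigma\cap\PP(L)$. If $X_L$ is empty, this object is zero. Otherwise proposition~\ref{spread} applies to it. In both cases
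$$
\dim(\Sigma\cap\PP(L))\le n-r .
$$
The subspace $\PP(L)$ has codimension $N-r$ in $\PP(V^*)$. If we had $\dim\Sigma>n+N-2r$, the intersection would have dimension at least $n-r+1\ge0$. This proves the bound. The other claims follow from lemma~\ref{outside}, since $2r>n+1$ implies $\dim\Sigma<N-1$.
\end{proof}

\begin{corollary}\label{defect}
A nonlinear smooth connected projective variety $X\subset\PP(V)$ with a rectangular Lefschetz decomposition of length $\ix$ has $\df X\ge2\ix-\dim X-2$.
\end{corollary}
\begin{proof}
Replacing $\PP(V)$ by the span of $X$ does not change the defect. Then $N\ge\dim X+2$, and $\ix\le\dim X+1$ by the Koszul argument above. So $N>\ix$, and theorem~\ref{thB} applies with $r=\ix$.
\end{proof}

\section{Long decompositions}

We need two facts about scrolls with large fibers.

\begin{lemma}\label{ample}
Let $p:X\to S$ be a scroll with fibers $\PP^{\ix-1}$, and assume that $2\ix\ge\dim X+3$. Then $\omega_X(\ix)$ is the pullback of an ample line bundle on $S$.
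\end{lemma}
\begin{proof}
The bundle $p_*\CO_X(1)$ is ample of rank $\ix$. Its first Chern class $D$ is therefore ample and has degree at least $\ix$ on every rational curve. We have $\omega_X(\ix)\cong p^*\CO_S(K_S+D)$ and $\dim S\le\ix-2$. By the cone theorem, each $K_S$-negative extremal ray is generated by a rational curve $C$ with $-K_S\cdot C\le\dim S+1\le\ix-1$. Hence $K_S+\frac{\ix-1}{\ix}D$ is nef, and $K_S+D$ is ample.
\end{proof}

\begin{proposition}\label{unique}
In the situation of lemma~\ref{ample}, every rectangular Lefschetz decomposition $\langle\CA,\dots,\CA(\ix-1)\rangle$ of $\D^b(X)$ has $\CA=p^*\D^b(S)\otimes\CO_X(k)$ for some $k$.
\end{proposition}
\begin{proof}
By lemmas~\ref{adjoint} and~\ref{ample}, the category $\CA$ is stable under twists by the pullbacks of all powers of an ample line bundle on $S$. Being thick, it is stable under tensoring with $p^*\D^b(S)$, in particular with the structure sheaf of any fiber $X_s$. So for $E\in\CA$ we have
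$$
\RHom_{X_s}(E|_{X_s},E|_{X_s}(-t))=0,\qquad1\le t\le\ix-1 .
$$
Let $\ell\subset X_s$ be a line. The Koszul resolution of $\CO_\ell(-1)$ on $X_s$ involves only the twists $\CO(-1),\dots,\CO(1-\ix)$. Hence $\RHom_\ell(E|_\ell,E|_\ell(-1))=0$. A complex on $\PP^1$ is a sum of shifts of line bundles and torsion sheaves. The vanishing excludes torsion sheaves and forces all the line bundles to have the same degree $k$.

The twists of $\CA$ generate $\D^b(X)$, so $\CA$ contains an object $E_0$ of nonzero rank. Applying the above to $E\oplus E_0$, we find $k=\deg(E_0|_\ell)/\rank E_0$. This number is independent of $E$ and $\ell$. After a twist we may assume that $k=0$.

The dimensions of the cohomology of the derived fibers of $E$ are constant along each line in $X_s$, hence constant on $X_s$. So the cohomology sheaves of $E|_{X_s}$ are vector bundles. They are trivial on all lines, hence trivial by \cite[Theorem~I.3.2.1]{OSS}. It follows that $p_*(E(-t))=0$ for $1\le t\le\ix-1$. By Orlov's decomposition \cite{Or}, this means that $E\in p^*\D^b(S)$.

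Thus $\CA\subset p^*\D^b(S)$. Then $p^*\D^b(S)\subset\langle\CA(1),\dots,\CA(\ix-1)\rangle^\perp=\CA$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thC}]
The assumption implies $2\ix\ge n+3$, and so $\ix\ge2$. Let $F\subset X$ be a fiber given by theorem~\ref{thA}, and put $m=\dim F$. Then $\omega_F\cong\CO_F(-\ix)$, and $F$ has a rectangular Lefschetz decomposition of length $\ix$.

Suppose that $F$ is a linear subspace. Then $F=\PP^{\ix-1}$. Its normal bundle is trivial and $2(\ix-1)>n$. So $X$ is a scroll with fibers $\PP^{\ix-1}$ by theorem~\ref{ein}, and proposition~\ref{unique} gives $(i)$.

Suppose that $F$ is not linear. If it were a scroll, its base would have positive dimension and its fibers would be $\PP^{\ix-1}$. Lemma~\ref{ample} would then contradict the triviality of $\omega_F(\ix)$. So $F$ is not a scroll. By corollary~\ref{defect},
$$
\df F\ \ge\ 2\ix-m-2\ \ge\ \frac{4n+2-3m}{3}\ \ge\ \frac{m+2}{3}.
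$$
Theorem~\ref{ir}, applied to $F$ in its span, shows that all these inequalities are equalities and that $F$ is the spinor tenfold. Hence $m=n$, $X=F$ and $\ix=8$.
\end{proof}

\begin{corollary}\label{bounded}
In theorem~\ref{thA} assume that $\CO_X(1)$ is very ample, and put $d=\dim F-\ix$. Then either $F=\PP^{\ix-1}$, or $d\ge0$ and $\dim F\le3d+4$. For each $d\ge0$ the fibers $F$ that occur form finitely many deformation families.
\end{corollary}
\begin{proof}
Assume that $F\ne\PP^{\ix-1}$. Then $d\ge0$ by the Kobayashi--Ochiai theorem. If $\ix>(2\dim F+4)/3$, then theorem~\ref{thC} shows that $F$ is a scroll, and lemma~\ref{ample} shows that its base is a point, which is excluded. So $\ix\le2d+4$. Smooth Fano varieties of bounded dimension form a bounded family by \cite{KMM}.
\end{proof}

\section{Homologically projectively dual varieties}

Assume that $Y\to\PP(V^*)$ is Homologically Projectively Dual to $X\to\PP(V)$ with respect to a rectangular decomposition of length $\ix$. This means that $\D^b(Y)\cong\CC$, by a functor whose kernel $\CE$ lives on the incidence divisor $Q(X,Y)\subset X\times Y$.

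We recall what is proved in \cite[section~6]{K2}. Let $\CL$ be the tautological bundle on $\mathbf G=\Gr(\ix,V^*)$. The universal linear sections $\CX_\ix\subset X\times\mathbf G$ and $\CY_\ix\subset Y\times\mathbf G$ are the zero loci of regular sections of $\CO_X(1)\boxtimes\CL^*$ and $\CO_Y(1)\boxtimes(V^*/\CL)$. They are smooth, and they are Grassmann bundles over $X$ and $Y$. The projection
$$
\zeta:\CX_\ix\times_{\mathbf G}\CY_\ix\to Q(X,Y)
$$
is a Grassmann bundle as well. The pushforward $K$ of $\zeta^*\CE$ to $\CX_\ix\times\CY_\ix$ is the kernel of an equivalence $\D^b(\CY_\ix)\cong\D^b(\CX_\ix)$. In particular $Y$ is smooth and connected, and $\dim X-\ix=\dim Y-\jx$.

Put $W=\supp\CE\subset X\times Y$.

\begin{lemma}\label{corr}
The set $W$ surjects onto $X$ and onto $Y$. The pullbacks of $\omega_X(\ix)$ and $\omega_Y(\jx)$ have the same degree on every curve in $W$.
\end{lemma}
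\begin{proof}
The support of the kernel of an equivalence surjects onto both factors, and $\supp K=\zeta^{-1}(W)$. This gives the first claim.

An equivalence commutes with Serre functors, so $K\otimes\omega_{\CX_\ix}\cong K\otimes\omega_{\CY_\ix}$, see \cite[section~5.1]{H}. By adjunction
$$
\omega_{\CX_\ix}\cong\omega_X(\ix)\otimes\omega_{\mathbf G}\otimes\det\CL^*,\qquad
\omega_{\CY_\ix}\cong\omega_Y(\jx)\otimes\omega_{\mathbf G}\otimes\det\CL^* .
$$
The two projections to $\mathbf G$ agree on $\supp K$. So lemma~\ref{degree} gives the equality of degrees on curves in $\zeta^{-1}(W)$. Every curve in $W$ lifts to $\zeta^{-1}(W)$ after a finite covering.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thD}]
Let $Z_X\subset X\times X$ be the image of $W\times_YW$, and let $Z_Y\subset Y\times Y$ be the image of $W\times_XW$. The support of the kernel of an equivalence has connected fibers over each factor \cite[Lemma~6.11]{H}. Hence $\zeta^{-1}(W)$ has connected fibers over $X$ and over $Y$, and so does $W$. The set $(Z_X)_x$ is the union of those fibers of $W\to Y$ that contain $x$. Thus $Z_X$ is a connected relation, and so is $Z_Y$.

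Every curve in $Z_X$ lifts to $W\times_YW$ after a finite covering. So $\omega_X(\ix)$ is balanced on $Z_X$ by lemma~\ref{corr}. Similarly, $\omega_Y(\jx)$ is balanced on $Z_Y$. Let $X^\circ\to B$ and $Y^\circ\to B'$ be the fibrations of $Z_X$ and $Z_Y$. By lemma~\ref{balanced} their fibers satisfy $\omega_F(\ix)\equiv0$ and $\omega_{F'}(\jx)\equiv0$.

It remains to identify the bases. The correspondence $W$ induces a bijection between $Z_X$-classes and $Z_Y$-classes. The set of points of $X$ whose fiber in $W$ lies over $Y^\circ$ is open, nonempty, and a union of $Z_X$-classes. The same holds with $X$ and $Y$ exchanged. So after shrinking $B$ and $B'$ we may assume that $X^\circ$ and $Y^\circ$ have the same preimage in $W$. The image of this preimage in $B\times B'$ is proper and bijective over each of the smooth varieties $B$ and $B'$. By Zariski's main theorem it is the graph of an isomorphism. Finally, $\dim F-\dim F'=\dim X-\dim Y=\ix-\jx$.
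\end{proof}

\section{Examples}

\subsection{Projective bundles}
A projective bundle $p:X\to S$ with fibers $\PP^{\ix-1}$ has Orlov's decomposition, of length $\ix$. Its Homologically Projectively Dual variety is a projective bundle over $S$ with fibers $\PP^{\jx-1}$, see \cite[Corollary~8.3]{K2}. This is the case $\dim F-\ix=-1$ of theorem~\ref{thD}.

For instance, let $X=\PP^a\times\PP^b$ with $1\le a<b$, polarized by $\CO(1,1)$. It has rectangular decompositions of lengths $a+1$ and $b+1$. For the first one $\omega_X(\ix)=\CO(0,a-b)$ is not pseudoeffective. So the fibration of theorem~\ref{thA} need not be given by sections of positive powers of the adjoint bundle.

\subsection{Grassmannians of lines and the spinor tenfold}
The Grassmannian $\Gr(2,2k+1)$, $k\ge2$, has dimension $4k-2$, dual defect $2$, and a rectangular decomposition of length $2k+1$, see \cite{K3}. The spinor tenfold has dual defect $4$ and a rectangular decomposition of length $8$, see \cite{K1}. In both cases corollary~\ref{defect} is an equality. Case $(ii)$ of theorem~\ref{thC} does occur, so the constant $4$ in that theorem is the exact threshold for the appearance of the spinor tenfold.

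\subsection{Blowups}\label{blowup}
Let $X$ be the blowup of a point on any smooth projective variety of dimension $n\ge3$, with exceptional divisor $D\cong\PP^{n-1}$. Choose a very ample $\CO_X(1)$ restricting to $\CO(1)$ on $D$. The sheaves $\CO_D,\CO_D(1),\dots,\CO_D(n-2)$ form an exceptional collection. Put
$$
\CA_1=\dots=\CA_{n-2}=\langle\CO_D\rangle,\qquad
\CA_0=\langle\CO_D(1),\dots,\CO_D(n-2)\rangle^\perp .
$$
This is a Lefschetz decomposition of length $n-1$ on a variety that need not be uniruled. So theorems~\ref{thA} and~\ref{thC} fail without rectangularity, even when only the first component differs from the others.

\begin{thebibliography}{BIKO}

\bibitem[BIKO]{BIKO} P.~A.~Bergh, S.~B.~Iyengar, H.~Krause, S.~Oppermann, {\em Dimensions of triangulated categories via Koszul objects}, Math. Z. 265 (2010).

\bibitem[C]{C} F.~Campana, {\em Cor\'eduction alg\'ebrique d'un espace analytique faiblement k\"ahl\'erien compact}, Invent. Math. 63 (1981).

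\bibitem[E]{E} L.~Ein, {\em Varieties with small dual varieties, II}, Duke Math. J. 52 (1985).

\bibitem[H]{H} D.~Huybrechts, {\em Fourier--Mukai transforms in algebraic geometry}, Oxford University Press, 2006.

\bibitem[IR]{IR} P.~Ionescu, F.~Russo, {\em On dual defective manifolds}, Math. Res. Lett. 21 (2014).

\bibitem[JLX]{JLX} Q.~Jiang, N.~C.~Leung, Y.~Xie, {\em Categorical Pl\"ucker formula and homological projective duality}, J. Eur. Math. Soc. 23 (2021).

\bibitem[Ka]{Ka} Y.~Kawamata, {\em D-equivalence and K-equivalence}, J. Differential Geom. 61 (2002).

\bibitem[KO]{KO} K.~Kawatani, S.~Okawa, {\em Nonexistence of semiorthogonal decompositions and sections of the canonical bundle}, arXiv:1508.00564.

\bibitem[Ko]{Ko} J.~Koll\'ar, {\em Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[KMM]{KMM} J.~Koll\'ar, Y.~Miyaoka, S.~Mori, {\em Rational connectedness and boundedness of Fano manifolds}, J. Differential Geom. 36 (1992).

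\bibitem[K1]{K1} A.~Kuznetsov, {\em Hyperplane sections and derived categories}, Izv. Math. 70 (2006).

\bibitem[K2]{K2} A.~Kuznetsov, {\em Homological projective duality}, Publ. Math. IH\'ES 105 (2007).

\bibitem[K3]{K3} A.~Kuznetsov, {\em Exceptional collections for Grassmannians of isotropic lines}, Proc. London Math. Soc. 97 (2008).

\bibitem[K4]{K4} A.~Kuznetsov, {\em Base change for semiorthogonal decompositions}, Compos. Math. 147 (2011).

\bibitem[K5]{K5} A.~Kuznetsov, {\em Calabi--Yau and fractional Calabi--Yau categories}, J. Reine Angew. Math. 753 (2019).

\bibitem[KS]{KS} A.~Kuznetsov, M.~Smirnov, {\em On residual categories for Grassmannians}, Proc. London Math. Soc. 120 (2020).

\bibitem[OSS]{OSS} C.~Okonek, M.~Schneider, H.~Spindler, {\em Vector bundles on complex projective spaces}, Birkh\"auser, 1980.

\bibitem[Ol]{Ol} N.~Olander, {\em Fully faithful functors and dimension}, arXiv preprint, 2021.

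\bibitem[Or]{Or} D.~Orlov, {\em Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Izv. Ross. Akad. Nauk Ser. Mat. 56 (1992).

\bibitem[P]{P} A.~Perry, {\em Noncommutative homological projective duality}, Adv. Math. 350 (2019).

\bibitem[R]{R} R.~Rouquier, {\em Dimensions of triangulated categories}, J. K-Theory 1 (2008).

\end{thebibliography}

\end{document}
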